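# Joint spectra of local dimensions under iterated sparse sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral and Seuret computed the singularity spectrum of a Hölder Gibbs capacity after one random sparse sampling. We determine the Hausdorff and packing dimensions of all sets on which both the lower and the upper local dimension are prescribed, and we decide exactly when these sets are empty. The result holds after any finite number of samplings, for a class containing weak Gibbs capacities, branching random walks and Mandelbrot measures. This answers three questions of Barral and Seuret.

## 1. Introduction and results

### 1.1 The model

Let $T_n=(\{0,1\}^d)^n$ and $T=\bigcup_{n\ge0}T_n$. We identify words with dyadic subcubes of $[0,1]^d$, and we fix a dyadic expansion of each point $x$. We write $x_{|n}$ for the prefix of length $n$, and $w\succeq u$ if $w$ extends or equals $u$.

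A *capacity* is a function $\mu:T\to(0,\infty)$ with $\mu(w)\le\mu(u)$ whenever $w\succeq u$. Its local dimensions $\underline\dim(\mu,x)$ and $\overline\dim(\mu,x)$ are the lower and upper limits of $-\frac1n\log_2\mu(x_{|n})$. Let $\widetilde\mu(u)$ be the maximum of $\mu$ over $u$ and the cubes of the same generation that touch $u$.

Fix $r\ge1$ and $\gamma_1,\dots,\gamma_r\in(0,d)$. Let $S_1,\dots,S_r\subset T$ be random sets for which the events $\{w\in S_i\}$ are independent, with probabilities $2^{-\gamma_i|w|}$. Put
$$M_0=\mu,\qquad M_i(u)=\sup\{M_{i-1}(w):w\succeq u,\ w\in S_i\},\qquad M=M_r .$$
Almost surely every vertex has a descendant in every $S_i$, so each $M_i$ is a capacity. For $r=1$ and $\gamma_1=d(1-\eta)$, the capacities $M$ and $\widetilde M$ are the two versions of the model in [BS1]. The second corresponds to using balls instead of dyadic cubes.

Define
$$\underline E(h)=\{\underline\dim(M,\cdot)=h\},\quad \overline E(H)=\{\overline\dim(M,\cdot)=H\},\quad E(h,H)=\underline E(h)\cap\overline E(H).$$

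### 1.2 Previous results

The case $\mu(u)=2^{-\beta|u|}$, $r=1$, is essentially Jaffard's lacunary wavelet series [J].

For a Gibbs capacity with Hölder potential and $r=1$, Barral and Seuret [BS1, Theorems 2 and 3] computed $\dim_H\underline E(h)$, the free energy and the large deviation spectrum. They obtained $\dim_H\overline E(H)$ and $\dim_H E(H,H)$ only for $H$ above a threshold. They left three problems open [BS1, §§1.4, 1.5, 9]:

* Find the last two spectra below the threshold.
* Extend the results to branching random walks.
* Analyse iterated sampling.

Their sequel [BS2] combines one sampling of a Hölder Gibbs capacity with a dilation. To my knowledge, the three problems have remained open.

### 1.3 Hypotheses

Let $0<\alpha_-\le\alpha_+<\infty$. Let $f:[\alpha_-,\alpha_+]\to[0,d]$ be continuous and concave with maximum $d$, and put $f=-\infty$ elsewhere. The function
$$\tau(p)=\min_\alpha\,(p\alpha-f(\alpha))$$
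is concave, increases strictly to $+\infty$, and satisfies $\tau(0)=-d$. Write $a=-\log_2\mu$. All $o(\cdot)$ terms are uniform in the words involved.

**Definition.** The capacity $\mu$ is *$f$-regular* if there is a function $\ell:T\to\mathbb R$ with the following properties.

* **(R1)** $a(u)\le\ell(u)+o(|u|)$, and $\ell(ui)-\ell(u)=o(|u|)$ for each letter $i$.
* **(R2)** $\sum_{u\in T_n}2^{-pa(u)}\le2^{-n\tau(p)+o(n)}$ for each $p\ge0$. For $p\le 0$, this bound holds with $\ell$ in place of $a$.
* **(R3)** If $p>0$ and $\tau(p)<0$, then $\sum_{v\in T_k}\mu(uv)^p\le\mu(u)^p2^{-k\tau(p)+o(|u|+k)}$.
* **(R4)** Let $\alpha\in[\alpha_-,\alpha_+]$ and $\varepsilon>0$. If $k$ is large and $|u|\le k/\varepsilon$, then at least $2^{k(f(\alpha)-\varepsilon)}$ words $v\in T_k$ satisfy
$$|\ell(uv)-\ell(u)-k\alpha|\le\varepsilon k,\qquad a(uv)\ge\ell(uv)-\varepsilon k .$$

We assume neither quasi-multiplicativity of $\mu$, nor differentiability or strict concavity of $\tau$.

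### 1.4 Results

Put $\sigma_0=0$, and define $q_i>0$ and $\sigma_i$ recursively by
$$\tau(q_i)+\sigma_{i-1}q_i=-\gamma_i,\qquad \sigma_i=\sigma_{i-1}+\gamma_i/q_i .$$
Then $\tau(q_i)+\sigma_iq_i=0$, and hence $q_1>\dots>q_r$. Write $q=q_r$ and $\sigma=\sigma_r$, and set
$$\psi_i(p)=\sum_{l\le i}\gamma_l\min(p/q_l,1),\qquad\psi=\psi_r,\qquad I(t)=\sup_{p\ge0}(\psi(p)-pt).$$
We have $I=\infty$ on $(-\infty,0)$ and $I=0$ on $[\sigma,\infty)$. For $t\in[\sigma_{i-1},\sigma_i]$ the supremum is attained at $p=q_i$, and
$$I(t)=q_i(\sigma_i-t)+\sum_{l>i}\gamma_l .$$
Finally, for $h\le H$, define
$$F(h)=\max_{0\le t\le\sigma}[f(h-t)-I(t)],$$
$$\Delta(h,H)=\min\Big\{f(H-\sigma),\ \max_{h-\sigma\le\alpha\le H-\sigma}[f(\alpha)-I(h-\alpha)]\Big\}.$$

**Theorem 1.** *Let $\mu$ be $f$-regular. Almost surely, the following statements hold for all values of the parameters simultaneously.*

1. *For $h\le H$, the set $E(h,H)$ is nonempty if and only if $\Delta(h,H)\ge0$. In that case*
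$$\dim_HE(h,H)=\Delta(h,H),\qquad\dim_PE(h,H)=\max_{[h-\sigma,H-\sigma]}f .$$

2. *With the convention that a negative value means the set is empty,*
$$\dim_H\underline E(h)=F(h),\qquad \dim_H\overline E(H)=\dim_HE(H,H)=f(H-\sigma).$$

3. *The lower and upper limits in $n$ of*
$$\tfrac1n\log_2\#\{u\in T_n:|\log_2M(u)+hn|\le\varepsilon n\}$$
*both tend, as $\varepsilon\to0$, to $F(h)$ if $F(h)\ge0$, and to $-\infty$ otherwise. For every $p\in\mathbb R$,*
$$\lim_{n\to\infty}-\tfrac1n\log_2\sum_{u\in T_n}M(u)^p=\min_{h:\,F(h)\ge0}(ph-F(h))=\sup_{\theta\ge1}\theta\,(\tau+\psi)(p/\theta).$$

4. *At every point $x$, one has $\overline\dim(M,x)\ge\underline\dim(\mu,x)+\sigma$.*

*The same statements hold for $\widetilde M$, with $\widetilde\mu$ in place of $\mu$ in part 4.*

**Theorem 2.**

**(a) Weak Gibbs capacities.** *Let $\phi$ be a continuous function on the full shift, with positive integral for every invariant probability measure. Let $\phi_n$ denote its Birkhoff sums. If $a(x_{|n})=\phi_n(x)+o(n)$ uniformly, then $\mu$ is $f$-regular, where*
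$$f(\alpha)=\max\Big\{\operatorname{ent}(\nu):\nu\text{ invariant},\ \textstyle\int\phi\,d\nu=\alpha\Big\}$$
*and entropy is taken in base $2$.*

**(b) Branching random walks and cascades.** *Let $(W_i)_{i\in\{0,1\}^d}$ be a positive random vector. Suppose that $\varphi(p)=-\log_2\mathbb E\sum_iW_i^p$ is finite for all real $p$ and positive for some $p>0$. Attach independent copies to the vertices, and put $Q(\emptyset)=1$ and $Q(ui)=Q(u)W_i(u)$. Consider*
$$\mu(u)=\sup_{w\succeq u}Q(w),$$
*or, if $\varphi(1)=0<\varphi'(1)$, the Mandelbrot measure $\mu(u)=\lim_k\sum_{v\in T_k}Q(uv)$. Each is almost surely $f$-regular, where $f$ is the restriction of $\varphi^*(\alpha)=\inf_p(p\alpha-\varphi(p))$ to $\{\varphi^*\ge0\}$.*

Part (a) contains all the Gibbs capacities of [BS1], and part (b) contains lognormal cascades. In case (b), the sampling is taken independent of the weights. The proof of Theorem 1 uses $M_0$ only through the inequalities $2^{-\ell(u)-o(|u|)}\le M_0(u)\le\mu(u)$. It therefore also covers direct sampling of the branching random walk $M_0=Q$, even when $Q$ is not monotone.

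### 1.5 What is new

Take a non-homogeneous Hölder Gibbs capacity and $r=1$. Then $q$, $\sigma$ and $\alpha_*=\tau'(q)$ are the parameters $q_{\widetilde\eta}$, $\widetilde H_\ell(\widetilde\eta)$ and $H_\ell(\widetilde\eta)$ of [BS1]. The function $F(h)$ equals $f(h)-\gamma_1$, then $qh$, then $f(h-\sigma)$, with transitions at $\alpha_*$ and $\alpha_*+\sigma$. Thus Theorem 1 contains Theorems 2 and 3 of [BS1].

In this case the joint spectrum is
$$\Delta(h,H)=\begin{cases}\min\{F(h),\ f(H-\sigma)-q(H-h)\},&H\le\alpha_*+\sigma,\\ \min\{F(h),\ f(H-\sigma)\},&H\ge\alpha_*+\sigma.\end{cases}$$
Part 1 is new even here. Part 2 removes the restriction $H\ge\alpha_*+\sigma$ of [BS1], and part 4 is the inequality asked for at the end of [BS1, §9]. Theorem 2(b) and the case $r\ge2$ answer the other two questions.

The formula for $\overline E(H)$ and part 4 are analogous to the work of He and Liao [HL] on uniform approximation by orbits of Markov maps. For unsampled branching random walks, Hausdorff and packing dimensions of sets with prescribed limit points were found by Attia and Barral [AB]. Our upper bound uses the familiar Diophantine idea of following successive best approximations, combined with the BK inequality. Our lower bound uses the standard method of concatenating measures. No result of [BS1] is used.

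### 1.6 Conventions

The notation $X_n\le2^{nc+o(n)}$ means $\limsup\frac1n\log_2X_n\le c$, also when $c=-\infty$. If $X_n$ is a count and $c<0$, then $X_n=0$ eventually. By Markov's inequality and Borel–Cantelli, such a bound for $\mathbb EX_n$ implies the same bound for $X_n$ almost surely.

For a concave upper semicontinuous function $g$, put $g^\le(\beta)=\sup_{(-\infty,\beta]}g$ and $g^\ge(\beta)=\sup_{[\beta,\infty)}g$. Then
$$\max_{[\beta,\beta']}g=\min\{g^\ge(\beta),g^\le(\beta')\}\qquad(\beta\le\beta').\tag{1}$$
If $\{g\ge0\}$ is compact and $\max g>0$, Lagrange duality gives
$$\min_{h:\,g(h)\ge0}(ph-g(h))=\sup_{\theta\ge1}\theta g^*(p/\theta),\qquad\text{where } g^*(p)=\inf_h(ph-g(h)).\tag{2}$$

Write $m_i=-\log_2M_i$, $m=m_r$, $\widetilde m=-\log_2\widetilde M$ and $\widetilde a=-\log_2\widetilde\mu$. The pair $(a^\circ,m^\circ)$ stands for either $(a,m)$ or $(\widetilde a,\widetilde m)$, and local dimensions refer to that choice. Both functions are nondecreasing along branches, and $a^\circ\le m^\circ\le m$.

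## 2. Estimates at one vertex

For every real $p$,
$$\sum_{u\in T_n}2^{-pa^\circ(u)}\le2^{-n\tau(p)+o(n)}.\tag{3}$$
For $p\ge0$ this is (R2), up to a factor $3^d$. For $p<0$, use $a^\circ\le\ell+o(n)$ and (R2).

By Chebyshev's inequality, Legendre duality and (1), for every closed interval $J$ and every $\beta$,
$$\#\{u\in T_n:a^\circ(u)/n\in J\}\le2^{n\max_Jf+o(n)},\qquad\#\{u\in T_n:\ell(u)\ge\beta n\}\le2^{nf^\ge(\beta)+o(n)}.\tag{4}$$
In particular, $\alpha_--o(1)\le a^\circ(u)/|u|\le\alpha_++o(1)$. Since $M_i\le\mu$, the suprema defining the $M_i$ are attained.

**Lemma 3.** *For each $p\ge0$, uniformly in $y\in\mathbb R$,*
$$\mathbb P(m^\circ(u)\le y)\le2^{p(y-a^\circ(u))-\psi(p)|u|+o(|u|)}.\tag{5}$$

*Proof.* By Markov's inequality and a union bound over neighbours, it suffices to prove
$$\mathbb EM_i(u)^p\le\mu(u)^p2^{-n\psi_i(p)+o(n)}\qquad(u\in T_n,\ p>0).$$
We use induction on $i$. The case $i=0$, with $\psi_0=0$, is trivial.

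Suppose first that $p>q_i$, so that $\psi_i(p)=\psi_{i-1}(p)+\gamma_i$. Since $\tau(q_i)<0$, we can choose $p'\in(q_i,p]$ with $\tau(p')<0$. The induction hypothesis, the inequality $\mu(uv)\le\mu(u)$, and (R3) at $p'$ give
$$\mathbb EM_i(u)^p\le\sum_{w\succeq u}2^{-\gamma_i|w|}\,\mathbb EM_{i-1}(w)^p\le\mu(u)^p\sum_{k\ge0}2^{-(n+k)\psi_i(p)-k\tau(p')+o(n+k)}.$$
We have $\psi_i(p)+\tau(p')>\sigma_iq_i+\tau(q_i)=0$, so the required bound follows.

If $p\le q_i$, use $\mathbb EM_i^p\le(\mathbb EM_i^{p''})^{p/p''}$ and let $p''\downarrow q_i$. Then $p\,\psi_i(p'')/p''\to p\sigma_i=\psi_i(p)$. ∎

**Lemma 4.** *Let $\varepsilon>0$.*

*(i) Almost surely, $m(u)\le\ell(u)+(\sigma+\varepsilon)|u|$ for all but finitely many $u$.*

*(ii) For $t\in[0,\sigma]$, all large $n$ and all $u\in T_n$,*
$$\mathbb P\big(m(u)\le\ell(u)+(t+\varepsilon)n\big)\ge\tfrac122^{-nI(t)}.$$

*Proof.* We show by induction on $i\ge1$ that, for $t\ge\sigma_{i-1}$, $\varepsilon>0$ and $n$ large,
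$$\mathbb P\big(m_i(u)>\ell(u)+(t+\varepsilon)n\big)\le\exp\big(-2^{nq_i(t-\sigma_i)}\big)\qquad(u\in T_n).\tag{6}$$
Choose $\alpha$ with $\tau(q_i)=q_i\alpha-f(\alpha)$, and put $\beta=\alpha+\sigma_{i-1}>0$. Then $f(\alpha)-\gamma_i=q_i\beta$. Let
$$k=\lceil(t+\varepsilon/2-\sigma_{i-1})n/\beta\rceil,$$
and let $\delta>0$ be small. By (R4), the word $u$ has at least $2^{k(f(\alpha)-\delta)}$ descendants $w\in T_{n+k}$ with $\ell(w)\le\ell(u)+k(\alpha+\delta)$. For these $w$, the events
$$\{w\in S_i,\ m_{i-1}(w)\le\ell(w)+(\sigma_{i-1}+\delta)(n+k)\}$$
are independent, because they concern disjoint subtrees. Each has probability at least $\frac122^{-\gamma_i(n+k)}$, by (R1) if $i=1$ and by the induction hypothesis otherwise. Each implies
$$m_i(u)\le\ell(u)+k\beta+\sigma_{i-1}n+\delta(n+2k)\le\ell(u)+(t+\varepsilon)n .$$
Their probabilities sum to at least $\frac122^{q_ik\beta-\gamma_in-\delta k}\ge2^{nq_i(t-\sigma_i)}$. This proves (6).

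Part (i) follows from (6) with $i=r$ and $t>\sigma$, by Borel–Cantelli.

For (ii), let $t\in[\sigma_{i-1},\sigma_i]$. The complement of the event in (6) has probability at least $\frac122^{-nq_i(\sigma_i-t)}$. Intersect it with the independent event $\{u\in S_l\text{ for all }l>i\}$, on which $m(u)\le m_i(u)$. ∎

## 3. Upper bounds

### 3.1 Successive values along a branch

**Lemma 5.** *For any words $u_1,\dots,u_L$ and real numbers $y_1,\dots,y_L$,*
$$\mathbb P\big(m^\circ(u_k)\le y_k\text{ for all }k,\text{ and the }m^\circ(u_k)\text{ are distinct}\big)\le\prod_k\mathbb P(m^\circ(u_k)\le y_k).$$

*Proof.* The event $\{m^\circ(u)\le y\}$ says that there is a chain $w_1\succeq\dots\succeq w_r\succeq w_{r+1}$ with $w_i\in S_i$ for $i\le r$ and $m_0(w_1)\le y$. Here $w_{r+1}$ is $u$, or possibly a neighbour of $u$ in the case of $\widetilde m$. This event is increasing. It depends on finitely many Bernoulli variables, because $m_0(w)\to\infty$ as $|w|\to\infty$.

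By choosing maximisers successively, we obtain a chain with $m_{i-1}(w_i)=m^\circ(u)$ for every $i\le r$. If the values $m^\circ(u_k)$ are distinct, their chains therefore use disjoint sets of pairs $(i,w_i)$. So the events occur disjointly. The BK inequality [BK] states that, under a finite Bernoulli product measure, the probability that increasing events occur disjointly is at most the product of their probabilities. ∎

Fix $A>0$, and put $B=A+\sigma$ and $b(u)=a^\circ(u)+\sigma|u|$. For $N\ge n$, call $u\in T_N$ *$n$-light* if
$$a^\circ(u_{|j})>Aj\qquad\text{for all } n\le j\le N.$$
This is a deterministic property. Given $h$ and $H$, let $C_n(u)$ be the event
$$m^\circ(u_{|n})\le hn,\qquad m^\circ(u_{|j})\le Hj\quad\text{for all } n\le j\le N.$$

**Lemma 6.** *Suppose $0<H<B$, $h<h'$ and $p\ge q$. There is $\delta>0$ such that, for all large $n$, all $N\ge n$ and all $n$-light $u\in T_N$,*
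$$\mathbb P(C_n(u))\le2^{-n(\psi(p)-p(h'-A))}\;2^{-q(b(u)-Bn)}\;2^{-\delta N}.$$

*Proof.* On $C_n(u)$, split $\{n,\dots,N\}$ into the maximal intervals $(n_{k-1},n_k]$ on which $j\mapsto m^\circ(u_{|j})$ is constant. Thus $n-1=n_0<n_1<\dots<n_L=N$. Put $u_k=u_{|n_k}$. The values $m^\circ(u_k)$ are distinct, $m^\circ(u_1)\le hn$, and
$$An_k<a^\circ(u_k)\le m^\circ(u_k)\le H(n_{k-1}+1).$$
Hence only sequences with $n_k\le(2H/A)\,n_{k-1}$ can occur. Fix such a sequence.

Since $p\ge q$, $\psi(p)\ge q\sigma$ and $a^\circ(u_1)>An$, we have
$$pa^\circ(u_1)+\psi(p)n_1\ge n(pA+\psi(p))+q(b(u_1)-Bn).$$
So (5) gives
$$\mathbb P(m^\circ(u_1)\le hn)\le2^{-n(\psi(p)-p(h'-A))}\,2^{-q(b(u_1)-Bn)}\,2^{-2\delta n_1}.$$
Here $p(h'-h)n$ absorbs $o(n_1)+2\delta n_1$, provided $\delta$ is small and $n$ is large.

For $k\ge2$, apply (5) with exponent $q$ and use $b(u_{k-1})>Bn_{k-1}$:
$$\mathbb P\big(m^\circ(u_k)\le H(n_{k-1}+1)\big)\le2^{qH(n_{k-1}+1)-qb(u_k)+o(n_k)}\le2^{-q(b(u_k)-b(u_{k-1}))}\,2^{-2\delta n_k}.$$
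This time $q(B-H)n_{k-1}$ absorbs the errors.

By Lemma 5 we may multiply these bounds, and the terms in $b$ telescope. The sum of $\prod_k2^{-2\delta n_k}$ over all sequences is at most
$$2^{-2\delta N}\prod_{j\ge1}(1+2^{-2\delta j}),$$
which is at most $2^{-\delta N}$ for large $n$. ∎

**Proof of part 4 of Theorem 1.** Since $\tau(q)+\sigma q=0$, inequality (3) gives $\sum_{u\in T_N}2^{-qb(u)}\le2^{o(N)}$. Apply Lemma 6 with $h=H$, $p=q$ and any $h'>H$. For each fixed large $n$, the probability that $C_n(u)$ holds for some $n$-light $u\in T_N$ tends to $0$ as $N\to\infty$.

So almost surely no branch satisfies both $a^\circ(x_{|j})>Aj$ and $m^\circ(x_{|j})\le Hj$ for all large $j$. Apply this to all positive rationals $A,H$ with $H<A+\sigma$. Since $\liminf_j a^\circ(x_{|j})/j\ge\alpha_->0$, part 4 follows. ∎

### 3.2 The covering estimate

Define
$$G(h,H)=\max_{\alpha\le H-\sigma}[f(\alpha)-I(h-\alpha)].$$
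This function is upper semicontinuous and nondecreasing in both variables. Hence $G(h+\varepsilon,H+\varepsilon)\downarrow G(h,H)$ as $\varepsilon\downarrow0$.

For $A>0$ and $h<h'$, we claim that
$$\sum_{u\in T_n:\ a^\circ(u)\le An}\mathbb P(m^\circ(u)\le hn)\le2^{nG(h',A+\sigma)+o(n)}.\tag{7}$$
Indeed, divide $[0,A]$ into finitely many closed intervals $J$ of length at most $h'-h$. Let $\alpha$ maximise $f$ on $J$. By (4), at most $2^{nf(\alpha)+o(n)}$ words have $a^\circ(u)/n\in J$. Each of them satisfies $hn-a^\circ(u)\le(h'-\alpha)n$. Optimising (5) over $p$ bounds its probability by $2^{-nI(h'-\alpha)+o(n)}$, which proves (7).

Let $K_n(h,H)$ be the set of branches $x$ with $m^\circ(x_{|n})\le hn$ and $m^\circ(x_{|j})\le Hj$ for all $j\ge n$.

**Proposition 7.** *Almost surely, for all $h\le H$,*
$$\#\{x_{|n}:x\in K_n(h,H)\}\le2^{nG(h,H)+o(n)}.$$

*Proof.* By monotonicity and the right-continuity of $G$, it suffices to treat fixed rational $h\le H$. If $H<\alpha_-+\sigma$, then $K_n(h,H)$ is empty by part 4. Otherwise, put $h'=h+\varepsilon$, $B=H+\varepsilon$ and $A=B-\sigma>0$.

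Prefixes with $a^\circ(x_{|n})\le An$ are controlled by (7).

Now let $x\in K_n(h,H)$ satisfy $a^\circ(x_{|n})>An$. By part 4, there is a largest $N$ for which $u=x_{|N}$ is $n$-light. The event $C_n(u)$ holds, and $u$ has a child with $a^\circ\le A(N+1)$. By (4), at most $2^{Nf^\le(A)+o(N)}$ words of length $N$ have such a child. Moreover,
$$b(u)>BN,\qquad f^\le(A)\le qA-\tau(q)=qB.$$
By Lemma 6, for each $p\ge q$ and all large $n$, the expected number of these prefixes $x_{|n}$ is at most
$$2^{-n(\psi(p)-p(h'-A))}\sum_{N\ge n}2^{Nf^\le(A)-qB(N-n)-\delta N+o(N)}\le2^{n(f^\le(A)-\psi(p)+p(h'-A))}.$$
Since $h'-A\le\sigma$, the supremum defining $I(h'-A)$ can be taken over $p\ge q$. So the exponential growth rate is at most $f^\le(A)-I(h'-A)$. This is at most $G(h',B)$, because $I$ is nonincreasing. Let $\varepsilon\downarrow0$. ∎

### 3.3 Dimension bounds

By Lemma 4(i) and (4), almost surely, for all $h$,
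$$\#\{u\in T_n:m^\circ(u)\ge hn\}\le2^{nf^\ge(h-\sigma)+o(n)}.\tag{8}$$

Suppose that at most $2^{nc+o(n)}$ cubes of generation $n$ are marked. The points lying in marked cubes for infinitely many $n$ form a set of Hausdorff dimension at most $c$. The points doing so for all large $n$ form a set of packing dimension at most $c$. Both sets are empty if $c<0$.

Apply this to Proposition 7 and to (8), with parameters perturbed by $\varepsilon\to0$. Since $G(H,H)=f^\le(H-\sigma)$, the local dimensions of the sampled capacity satisfy, for $h\le H$,
$$\dim_H\{\underline\dim\le h,\ \overline\dim\le H\}\le G(h,H),\qquad\dim_P\{\overline\dim\le H\}\le f^\le(H-\sigma),\tag{9}$$
$$\dim_H\{\overline\dim\ge H\}\le f^\ge(H-\sigma),\qquad\dim_P\{\underline\dim\ge h\}\le f^\ge(h-\sigma).\tag{10}$$
The packing upper bound in part 1 follows from these and (1).

For the Hausdorff bound and for emptiness, it remains to check that
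$$z:=\min\{G(h,H),f^\ge(H-\sigma)\}\le\Delta(h,H).$$
Since $G(h,H)\le f^\le(H-\sigma)$, identity (1) gives $z\le f(H-\sigma)$. Let $\alpha$ attain the maximum defining $G(h,H)$. If $\alpha\ge h-\sigma$, we are done. Otherwise, concavity gives
$$f(h-\sigma)-I(\sigma)=f(h-\sigma)\ge\min\{f(\alpha),f(H-\sigma)\}\ge z,$$
and again $z\le\Delta(h,H)$.

## 4. Lower bounds

### 4.1 One stage of the construction

On $[\alpha_-,\alpha_+]\times[0,\sigma]$, consider the continuous concave function
$$s(\alpha,t)=f(\alpha)-I(t).$$
Its maximum is $d>0$, so $\{s>0\}$ is dense in $\{s\ge0\}$.

Given $\varepsilon\in(0,1]$ and a level $j_0$, put $j_{i+1}=\lceil(1+\varepsilon/4)j_i\rceil$. If $j_L\le n<j_{L+1}$ with $L\ge1$, the *checkpoints* from $j_0$ to $n$ are $j_1,\dots,j_{L-1},n$. For large $j_0$, the ratios of consecutive terms of $j_0,j_1,\dots,j_{L-1},n$ lie in $[1+\varepsilon/4,1+\varepsilon]$.

Let $\mathbf0$ and $\mathbf1$ be the two constant letters. If $v=v'\mathbf{01}$, then every neighbour of $v$ descends from $v'$. Hence
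$$m(v')\le\widetilde m(v)\le m(v).\tag{11}$$

For a measure $\rho$ on $T_n$, we write $\rho(v)$ for the mass of the descendants of $v$.

**Lemma 8.** *Fix $(\alpha,t)$ with $s=s(\alpha,t)>0$, and fix $\varepsilon\in(0,1]$. Almost surely, the following holds for all large $j_0$ and then for all sufficiently large $n$. For every $u\in T_{j_0}$ there is a probability measure $\rho$ on the descendants of $u$ in $T_n$ such that, at each checkpoint $j$, every $v\in T_j$ with $\rho(v)>0$ satisfies:*

* *(a) $\rho(v)\le2^{-(s-\varepsilon)(j-j_0)}$;*
* *(b) $|\ell(v)-\ell(u)-\alpha(j-j_0)|\le\varepsilon(j-j_0)$;*
* *(c) $m(v)\ge\min\{\ell(v)+\sigma j,\ (\alpha+t)j\}-\varepsilon j$;*
* *(d) $m(v)\le(\alpha+t+\varepsilon)n$ if $j=n$;*
* *(e) $v$ ends in $\mathbf{01}$.*

*Proof.* Fix $0<\delta<\frac1{10}\min(s,\varepsilon,q\varepsilon)$.

*Step 1: a deterministic tree.* Put $U_{j_0}=\{u\}$. For every integer $j\ge j_1$, define $U_j\subset T_j$ as follows. Let $j_L\le j<j_{L+1}$ and $k=j-j_{L-1}$. For each $v\in U_{j_{L-1}}$, select exactly $\lceil2^{k(f(\alpha)-\delta)}\rceil$ descendants $w\in T_j$ that end in $\mathbf{01}$ and satisfy
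$$|\ell(w)-\ell(v)-k\alpha|\le\delta k,\qquad a(w)\ge\ell(w)-\delta j.$$
This is possible for large $j_0$. Apply (R4) with length $k-2$ and tolerance $\delta/2$, append $\mathbf{01}$, and use (R1) and the monotonicity of $a$.

Every vertex of $U_j$ satisfies (e), and satisfies (b) with $\delta$ in place of $\varepsilon$. Also,
$$2^{(f(\alpha)-\delta)(j-j_0)}\le\#U_j\le2^{f(\alpha)(j-j_0)},\qquad j-j_0\ge\varepsilon j/5.\tag{12}$$

*Step 2: bad vertices.* Call $v\in U_j$ *bad* if (c) fails, and let $D_j$ be the number of bad vertices in $U_j$. We bound the probability of being bad in two ways.

First, (5) with exponent $q$ bounds it by $2^{-q(\varepsilon-\delta)j+o(j)}\le2^{-q\varepsilon j/2}$.

Second, choose $p\ge q$ with $I(t)=\psi(p)-pt$. We have $a(v)\ge(\alpha-2\delta)j-O(1)$, with a constant depending on $j_0$. So (5) bounds the probability by $C\,2^{-(I(t)+q\varepsilon/2)j}$, where $C=C(j_0)$. Therefore
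$$\mathbb ED_j\le\min\{2^{-q\varepsilon j/2}\,\#U_j,\ C\,2^{(s-q\varepsilon/2)j}\}.\tag{13}$$

*Step 3: random weights.* For $w\in U_n$, let $\xi_w$ be the indicator of the event $\{m(w)\le(\alpha+t+\varepsilon)n\}$. These variables are independent. If $n$ exceeds a deterministic threshold depending on $j_0$, then $\ell(w)\le(\alpha+\varepsilon/2)n$, and Lemma 4(ii) gives $\mathbb E\xi_w\ge\frac122^{-nI(t)}$. After enlarging the threshold,
$$\omega(w):=\frac{\xi_w}{\#U_n\,\mathbb E\xi_w}\le\theta_n:=2^{-(s-2\delta)n}.$$
View $\omega$ as a measure on $U_n$. At each checkpoint $j$, we have $\mathbb E\omega(v)=1/\#U_j$ for $v\in U_j$. Also $\mathbb E\omega(u)=1$.

For a sum $X$ of independent variables with values in $[0,\theta]$, the Chernoff bounds give
$$\mathbb P(X\ge2\mathbb EX+\theta y)\le e^{-y},\qquad\mathbb P(X\le\tfrac12\mathbb EX)\le e^{-\mathbb EX/(8\theta)}.$$
Thus the three inequalities
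$$D_j\le2\mathbb ED_j+j^2,\qquad\omega(v)\le\frac2{\#U_j}+n^2\theta_n,\qquad\omega(u)\ge\frac12\tag{14}$$
fail with probabilities at most $e^{-j^2}$, $e^{-n^2}$ and $e^{-1/(8\theta_n)}$. These bounds are summable over all admissible $(u,j)$, $(u,v,n)$ and $(u,n)$, respectively. So almost surely (14) holds in all cases with $j_0$ large.

*Step 4: pruning.* Delete every $w\in U_n$ that has a bad prefix at some checkpoint, including the checkpoint $n$. By (12)–(14), the deleted mass is at most
$$\sum_{j\text{ checkpoint}}D_j\Big(\frac2{\#U_j}+n^2\theta_n\Big)\le\sum_{j\ge j_1}\Big(4\cdot2^{-q\varepsilon j/2}+2j^22^{-(s-\delta)\varepsilon j/5}\Big)+n^3\theta_n\Big(2C\,2^{n\max(s-q\varepsilon/2,0)}+n^2\Big).$$
The series is less than $1/8$ for large $j_0$. For fixed $j_0$, the last term tends to $0$ as $n\to\infty$. So mass at least $1/4$ remains.

Normalise the remaining mass to obtain $\rho$. Properties (b)–(e) hold by construction. For large $n$,
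$$\rho(v)\le8/\#U_j+4n^2\theta_n\le9\cdot2^{-(s-3\delta)(j-j_0)}.$$
This gives (a), because $j-j_0\ge\varepsilon j_0/4$ is large. ∎

Fix a countable dense subset $\mathcal D$ of $\{s>0\}$. From now on we work on the almost sure event on which Lemmas 4(i) and 8 hold for every pair in $\mathcal D$ and every $\varepsilon=1/k$. This event does not depend on $h$ or $H$.

### 4.2 Completion of part 1

Suppose that $h\le H$ and $\Delta=\Delta(h,H)\ge0$. Let $\alpha$ attain the inner maximum in the definition of $\Delta$, and let $\beta$ maximise $f$ on $[h-\sigma,H-\sigma]$. Consider the three pairs
$$P_0=(\beta,\sigma),\qquad P_1=(\alpha,h-\alpha),\qquad P_2=(H-\sigma,\sigma).$$
Each lies in the domain of $s$ and satisfies $s\ge\Delta$. For each, the first coordinate lies in $[h-\sigma,H-\sigma]$ and the sum of the coordinates lies in $[h,H]$.

Choose $(\alpha_k,t_k)\in\mathcal D$ whose distance to $P_{k\bmod3}$ tends to $0$. Choose levels $n_0<n_1<\cdots$ inductively, with $n_k\ge kn_{k-1}$, so that Lemma 8 applies from level $n_{k-1}$ to level $n_k$ with the pair $(\alpha_k,t_k)$ and $\varepsilon=1/k$.

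Start from one vertex of $T_{n_0}$, and use the measures of Lemma 8 as successive transition probabilities. This defines a probability measure $\rho$ on infinite words. By (e), the words in its support code points with no dyadic coordinate, so we may regard $\rho$ as a measure on $[0,1]^d$. Ratios of consecutive checkpoints tend to $1$.

*The support of $\rho$ lies in $E(h,H)$.* Let $x$ be in the support. Summing (b) over the stages shows two things. Along checkpoints, every limit point of $\ell(x_{|j})/j$ lies in $[h-\sigma,H-\sigma]$. Moreover, $\ell(x_{|n_k})/n_k-\alpha_k\to0$.

By (c) and Lemma 4(i), every limit point of $m(x_{|j})/j$ along checkpoints lies in $[h,H]$. By (d), the value $h$ is attained along the levels $n_k$ with $k\equiv1\pmod 3$. By (c), the value $H$ is attained along those with $k\equiv2\pmod 3$.

Since $m(x_{|j})$ is monotone in $j$, the lower and upper limits over all $j$ are also $h$ and $H$. By (e) and (11), the same holds for $\widetilde m$. In particular, $E(h,H)\ne\emptyset$.

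*Dimensions.* Multiplying the bounds (a) gives $\rho(v)\le2^{-(\Delta-o(1))|v|}$, first at checkpoints and then at all levels. The mass distribution principle gives $\dim_HE(h,H)\ge\Delta$.

Along $k\equiv0\pmod 3$, the bounds (a) give $\max_{v\in T_{n_k}}\rho(v)\le2^{-(f(\beta)-o(1))n_k}$. So every set of positive outer $\rho$-measure has upper box dimension at least $f(\beta)$. Every countable cover of $E(h,H)$ contains such a set, and hence $\dim_PE(h,H)\ge f(\beta)$.

Together with §3.3, this proves part 1. ∎

## 5. Parts 2 and 3 of Theorem 1

The function $F$ is concave and upper semicontinuous. If $A>\alpha_+$, then $G(h,A+\sigma)=F^\le(h)$, and the restriction on $u$ in (7) is vacuous for large $n$. Also $f^\ge(h-\sigma)\le F^\ge(h)$. Thus (7) and (8) give, almost surely for all $h$,
$$\#\{u\in T_n:m^\circ(u)\le hn\}\le2^{nF^\le(h)+o(n)},\qquad\#\{u\in T_n:m^\circ(u)\ge hn\}\le2^{nF^\ge(h)+o(n)}.\tag{15}$$

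**Part 2.** By (15) and (1), we have $\dim_H\underline E(h)\le F(h)$, and the set is empty if $F(h)<0$. If $F(h)=f(h-t)-I(t)\ge0$ with $t\in[0,\sigma]$, put $H=h-t+\sigma$. Then $\Delta(h,H)\ge F(h)$, so part 1 gives equality.

By (9), (10) and (1), we have $\dim_H\overline E(H)\le f(H-\sigma)$, with emptiness when the right side is $-\infty$. Conversely, $E(H,H)\subset\overline E(H)$ and $\Delta(H,H)=f(H-\sigma)$.

**Part 3.** The large deviation upper bound follows from (15) and (1).

For the lower bound, take $(\alpha,t)\in\mathcal D$, a small $\varepsilon=1/k$, and one vertex $u$ to which Lemma 8 applies. For every large $n$, property (a) provides at least $2^{(s(\alpha,t)-\varepsilon)(n-j_0)}$ words $w\in T_n$ of positive mass. Apply (b) and (c) at the last checkpoint before $n$, and use (d) and (11). This gives
$$\frac{\alpha+t-3\varepsilon}{1+\varepsilon}\le\frac{m^\circ(w)}n\le\alpha+t+\varepsilon .$$
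If $F(h)\ge0$, let $\varepsilon\to0$ and let $(\alpha,t)$ approach a pair attaining $F(h)$. This proves the lower bound.

By (15), the values $m^\circ(u)/|u|$ are eventually bounded. Varadhan's lemma therefore gives the first formula for the free energy. The second follows from (2), since
$$F^*(p)=\tau(p)+\min_{0\le t\le\sigma}(pt+I(t))=\tau(p)+\psi(p).$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 Weak Gibbs capacities

Under the uniform Bernoulli measure, $\phi_n/n$ satisfies the large deviation principle with rate function $d-f$. This is the process-level Sanov theorem followed by the contraction principle [DZ]. The function $f$ is concave and upper semicontinuous on a compact subinterval of $(0,\infty)$, so it is continuous there.

The same large deviation principle holds for $a(u)/n$ with $u$ uniform in $T_n$. Moreover,
$$a(uv)=a(u)+a(v)+o(|u|+|v|).$$
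Take $\ell=a$. Then (R1) is immediate. Varadhan's lemma gives (R2), and hence (R3). The large deviation lower bound gives (R4). ∎

### 6.2 Branching random walks and cascades

Take $\ell=-\log_2Q$. In both cases $\mu(u)=Q(u)Y(u)$, where $Y(u)$ is a copy of a variable $Y$, computed from the weights in the subtree at $u$. Put $\bar p=\sup\{p:\varphi(p)>0\}$. Then
$$\mathbb EY^p<\infty\qquad\text{for all real }p<\bar p.\tag{16}$$
For the supremum, this follows from $Y\ge1$ and $\mathbb EY^p\le\sum_k2^{-k\varphi(p)}$ for $p>0$. For the Mandelbrot measure, (16) is the classical moment theorem for its total mass. See [KP, DL] for positive moments and [Mo, L] for negative moments.

The set $\{\varphi^*\ge0\}$ is a compact subinterval of $(0,\infty)$, and $\max\varphi^*=d$. By (2),
$$\tau(p)=\sup_{\theta\ge1}\theta\varphi(p/\theta).\tag{17}$$

**(R1).** Markov's inequality with high moments and Borel–Cantelli give $\log W_i(u)=o(|u|)$ and $Y(u)\ge2^{-o(|u|)}$.

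**(R2).** For rational $p'\in(0,\bar p)$, taking expectations shows that almost surely
$$\sum_{u\in T_n}\mu(u)^{p'}\le2^{-n\varphi(p')+o(n)}.$$
The same holds for $Q$ and rational $p'<0$. Now use $\sum z_u^{\theta p'}\le(\sum z_u^{p'})^\theta$ for $\theta\ge1$, together with (17). Exponents $p/\theta\ge\bar p$ can be omitted from (17), since they contribute nonpositive values while some smaller exponent contributes a positive one.

**(R3).** The ratios $\mu(uv)/\mu(u)$ are at most $1$ and $\tau$ is continuous, so it suffices to treat rational $p$. If $\tau(p)<0$, then $\varphi$ is negative on $[0,p]$ and positive somewhere to the right. By concavity it increases on $[0,p]$. Hence $\tau(p)=\varphi(p)<0$ and $\mathbb EY^p<\infty$.

Fix $u$ and put
$$V(v)=(Q(uv)/Q(u))^p\,2^{|v|\varphi(p)},$$
so that $\mathbb E\sum_iV(i)=1$. For $z>0$, let $Z_k^u(z)$ be the sum of the terms $zV(v)Y(uv)^p$ over those $v\in T_k$ for which this term and all the numbers $zV(v_{|j})$, $0\le j\le k$, are at most $1$. We claim that for each integer $N\ge1$,
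$$\mathbb E\,Z_k^u(z)^N\le C_N\,z\,(k+1)^{N-1}.\tag{18}$$

The sum vanishes for $z>1$. If $N=1$ or $k=0$, the expectation is at most $z\,\mathbb EY^p$. For $z\le1$,
$$Z_{k+1}^u(z)=\sum_iZ_k^{ui}(zV(i)),$$
and the summands are conditionally independent given $(V(i))_i$. Expand the $N$-th power, and use induction on $N$ and then on $k$. The pure powers contribute at most $C_Nz(k+1)^{N-1}$. The mixed terms contribute at most $C'z^2(k+1)^{N-2}$, where $C'$ depends only on $N$, on $C_1,\dots,C_{N-1}$ and on moments of $W$. Taking $C_N\ge\max(C',\mathbb EY^p)$ proves (18).

Apply Markov's inequality with large $N$, and sum over $u$, $k$ and $z=2^{-j}$. By Borel–Cantelli, almost surely
$$\sup_{j\ge0}Z_k^u(2^{-j})\le2^{o(|u|+k)}.$$
Let
$$R=Q(u)^{-p}\max_{|v|\le k}\max\{Q(uv),\mu(uv)\}^p\ge1,$$
and choose $j$ with $R\le2^j<2R$. Since $\varphi(p)<0$, no term is omitted from $Z_k^u(2^{-j})$. Hence
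$$\sum_{v\in T_k}\mu(uv)^p\le2R\,Q(u)^p\,2^{-k\tau(p)+o(|u|+k)}.$$
By (R1) and the monotonicity of $\mu$, we have $R\,Q(u)^p\le\mu(u)^p2^{o(|u|+k)}$. This proves (R3).

**(R4).** By continuity, it suffices to treat rational $\varepsilon$ and a countable dense set of $\alpha$ with $f(\alpha)>0$. Fix $0<\delta<\min(\varepsilon/4,f(\alpha))$. By Cramér's theorem, there is $L$ such that
$$\mathbb E\,\#\{v\in T_L:|\ell(v)-L\alpha|\le\delta L\}\ge2^{L(f(\alpha)-\delta)}>1.$$
Concatenations of such blocks form a supercritical Galton–Watson process with bounded offspring. Its normalised population is bounded in $L^2$. Choose $y$ with $\mathbb P(Y>y)\le1/4$, and note that the variables $Y(v)$ in one generation are independent of the earlier weights.

The Paley–Zygmund and Markov inequalities now give $c>0$ with the following property. For every multiple $k''$ of $L$, with probability at least $c$, at least $\frac142^{k''(f(\alpha)-\delta)}$ words $v\in T_{k''}$ satisfy
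$$|\ell(v)-k''\alpha|\le\delta k'',\qquad Y(v)\le y .$$

Write $k=k'+k''$ with $\sqrt k\le k'<\sqrt k+L$ and $L\mid k''$. The subtrees rooted $k'$ generations below $u$ give $2^{dk'}$ independent trials of this event. They all fail with probability at most $(1-c)^{2^{dk'}}$. Also, for every $p>0$,
$$\mathbb P\Big(\max_{v\in T_{k'}}|\ell(uv)-\ell(u)|>\delta k\Big)\le2^{-p\delta k}\big(2^{-k'\varphi(p)}+2^{-k'\varphi(-p)}\big).$$
Both failure probabilities decay faster than any exponential in $k$. There are only $2^{O(k)}$ words $u$ with $|u|\le k/\varepsilon$, so Borel–Cantelli gives (R4). ∎
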